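# Optimal noise for coherence resonance near a blowout bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earlier simulations have shown that noise can make the bursts from an invariant subspace coherent near a blowout bifurcation. We prove that this resonance occurs when the motion in the subspace is a slow, phase-coherent oscillation, and we determine the optimal noise. The blowout point turns out to be a transition point for the resonance itself. If $\alpha$ is the ratio of time scales, the optimal noise is of order $\alpha^{3/4}|\ln\alpha|^{-1/4}$ below the bifurcation, of order $\alpha^{5/4}|\ln\alpha|^{1/4}$ at it, and exponentially small in $1/\alpha$ above it. The constants are explicit averages over the attractor, and no mixing property of the chaos is needed.

## I. Introduction

Noise can create order in a nonlinear system. In stochastic resonance it improves the response to a weak signal [1]. In coherence resonance (CR) it brings out a rhythm that belongs to the system itself [2]. In both cases the central quantity is the noise level at which the effect is strongest.

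Systems with an invariant subspace are especially sensitive to noise near a blowout bifurcation, where the transverse Lyapunov exponent $\Lambda$ changes sign [3]. There the noise acts as a reflecting boundary for the logarithm of the distance from the subspace [4]. Hu and Zhou [5] found numerically that CR appears on both sides of the bifurcation when the subspace carries a phase-coherent chaotic attractor. They estimated the spectral peak by assuming a sinusoidal shape for the logarithm of the output. In the nonlinear regime that estimate depends on the noise only through its ratio to the saturation amplitude. It therefore places the optimum at a level that is independent of the time scale of the chaos. Related resonances have been explained by phenomenological models for coupled chaotic oscillators [6] and for weak signals applied to intermittent systems [7]. Scaling laws are also known for the moments of on-off intermittency [8]. To our knowledge, none of these works proves the resonance of Ref. [5] or derives an asymptotic law for its optimum.

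A second line of work concerns slow passage through a pitchfork bifurcation. Noise shortens the delay of the transition [9] and can control repeated passages [10]. Berglund and Gentz [11] gave a rigorous description of a single passage, including the size of the initial fluctuation, the order of the delay, and the tracking of a deterministic solution after escape. Our proof follows their division into stages. Kuehn [12] observed in an adaptive network model that a shortened delay can produce an optimal noise. Locating the optimum here takes more precision than these results provide, because we must compare the mean responses at two noise levels to within less than their difference.

In this paper we make that comparison. We prove CR for a class of systems that includes the transverse equation of Ref. [5], and we obtain the optimal noise with no fitted parameter. The law changes exactly at $\Lambda=0$.

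## II. System and results

Let $y$ be the transverse variable, with

$$
\frac{dy}{dt}=y\,g(\lambda,y)+\sigma\xi(t),\qquad \lambda=\Lambda+u(\alpha t). \tag{1}
$$

Here $\xi$ is unit Gaussian white noise and $u$ is a zero-mean signal produced in the subspace. The model of Ref. [5] is

$$
g=(1+\lambda)\frac{\sin y}{y}-1,\qquad u=b(x_1-\bar x_1),\qquad \Lambda=c-1, \tag{2}
$$

where $x_1$ is a coordinate of the Rössler system. In the slow time $s=\alpha t$,

$$
\alpha\,dy=y\,g(\lambda_s,y)\,ds+\sigma\sqrt\alpha\,dW_s. \tag{3}
$$

Dots denote $d/ds$. The letters $C$ and $\gamma$ denote positive constants, which may change from line to line but do not depend on $\alpha$, $\sigma$ or $\Lambda$. We write $X\asymp X'$ if $\gamma X'\le X\le CX'$, and $X\simeq X'$ if $X/X'\to1$ as $\alpha\to0$. We make two assumptions.

**(A1) Phase coherence.** The signal $u$ is stationary, ergodic and independent of the noise. The functions $u,\dot u,\ddot u$ and the gaps between zeros of $u$ are bounded. For some $d>0$, we have $|\dot u|\ge d$ whenever $|u|\le d$.

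**(A2) Saturation.** The function $g$ is smooth and even in $y$, and $|g-\lambda|\le Cy^2$. There are $y_c,\lambda_c>0$ such that, over the range of $\lambda$:

- $-\partial_yg\asymp y$ if $0\le y\le y_c$ and $\lambda\ge-\lambda_c$;
- $g\le-\gamma$ if $|y|\ge y_c$ or $\lambda\le-\lambda_c$.

Assumption (A1) says that $(u,\dot u)$ rotates around a hole. The amplitudes and return times may be chaotic. Model (2) satisfies (A2) for $-5\le\lambda\le6$, with $y_c=\pi$ and $\lambda_c=1/2$, because $-0.22<\sin y/y<0.13$ for $|y|\ge\pi$. The normal form $g=\lambda-y^2$ also satisfies it.

For $\lambda>0$ let $y_*(\lambda)$ be the positive zero of $g$, and put $y_*=0$ for $\lambda\le0$. Then $y_*^2=\lambda/k+O(\lambda^2)$ for $\lambda>0$, where $k=-\frac12\partial_y^2g(0,0)$. In model (2), $k=1/6$.

We measure the coherent part of the output by the stationary average

$$
G(\sigma)=\langle w\,|y|\rangle,\qquad w=u/R. \tag{4}
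$$

Here $R$ is any Lipschitz function of slow time that is determined by the driver and bounded between positive constants. For $R=1$, $G$ is the covariance of the output with the chaotic signal, a standard measure for aperiodic signals [13]. For $u=R\cos\phi$, it is the in-phase Fourier amplitude of the output. The full spectral peak is treated in Sec. II D.

For $\sigma>0$ the noise is nondegenerate and the drift is confining, so the stationary solution is unique and $G$ is continuous in $\sigma$. For $\sigma=0$ any stationary solution may be used.

Let $\nu$ be the rate at which $\lambda$ crosses zero upward. Let $v=\dot\lambda$ at such a crossing, and let $\langle\cdot\rangle_\uparrow$ be the average over these crossings. Define

$$
M_\pm=\frac{\nu}{\sqrt k}\left\langle\frac{(2v)^{\pm1/4}}{R}\right\rangle_\uparrow,\qquad
K=-\left\langle\frac{w\,\mathbf 1_{\lambda<0}}{\sqrt{\pi|\lambda|}}\right\rangle,\qquad
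\ell=\ln\frac1\alpha. \tag{5}
$$

The constant $K$ is positive at $\Lambda=0$, and hence for small $|\Lambda|$.

**Theorem.** *There are $\Lambda_0,\sigma_0>0$ with the following properties. For $|\Lambda|\le\Lambda_0$ and small $\alpha$, $G$ has a maximum on $[0,\sigma_0]$, which exceeds both $G(0)$ and $G(\sigma_0)$ by at least a positive constant independent of $\alpha$. For fixed $\Lambda$ and $\alpha\to0$, every maximizer satisfies*

$$
\sigma_{\rm opt}\simeq\frac{\sqrt2\,|\Lambda|M_-}{K}\,\alpha^{3/4}\ell^{-1/4}\qquad(\Lambda<0), \tag{6}
$$

$$
\sigma_{\rm opt}\simeq\Big(\frac34\Big)^{1/4}\frac{M_+}{K}\,\alpha^{5/4}\ell^{1/4}\qquad(\Lambda=0), \tag{7}
$$

$$
\alpha\ln\frac1{\sigma_{\rm opt}}\to h_*=\Big(\frac{\Lambda M_-}{M_+}\Big)^2[1+O(\Lambda)]\qquad(\Lambda>0). \tag{8}
$$

*Here $h_*$ is the unique small zero of the function $\Phi$ in Eq. (10). If instead $\Lambda=\mu\sqrt{\alpha\ell}$ with $\mu$ fixed, and $\mu_+=\max(\mu,0)$, then*

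$$
\sigma_{\rm opt}=\alpha^{\zeta+o(1)},\qquad
\zeta=\max\Big\{\frac54,\ \frac12+\Big(\frac{\mu_+M_-}{M_+}\Big)^2\Big\}, \tag{9}
$$

*with $M_\pm$ evaluated at $\Lambda=0$.*

The reason for the transition is simple. Stronger noise makes each burst start earlier, closer to the moment when $\lambda=0$. At that moment $u=-\Lambda$. Output added there increases $G$ below the bifurcation and decreases it above.

### A. Mechanism of the resonance

Consider one cycle of the driver. It has an upward crossing at $s=0$, a downward crossing at $T$, and the next upward crossing at $T'$. Put $A(s)=\int_0^s\lambda$. For small $h>0$ define $s_h>0$ by $A(s_h)=h$, and let

$$
\varphi(h)=\frac{w\,y_*}{\lambda}\bigg|_{s=s_h},\qquad
\Phi(h)=\nu\langle\varphi(h)\rangle_\uparrow,\qquad G_0=\langle wy_*\rangle. \tag{10}
$$

To a noise level $\sigma$ we attach the quantities

$$
h=\alpha\ln(\sqrt\alpha/\sigma),\qquad \varepsilon=\alpha h^{-1/4}(w_0+h^{1/2}),
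$$

where $w_0$ is the supremum of $|w|$ at upward crossings.

**Proposition.** *Let $w$ be any bounded Lipschitz weight determined by the driver, and let $h_0$ and $\sigma_0$ be small. The following estimates hold uniformly for small $|\Lambda|$ as $\alpha\to0$.*

*(a) For $\frac12\alpha^{3/5}\le\sigma\le\sigma_0$,*

$$
G(\sigma)=G_0-K\sigma+O(\sigma^{9/8}). \tag{11}
$$

*(b) For $e^{-h_0/\alpha}\le\sigma\le\alpha^{3/5}$ and $\frac12\le q\le2$,*

$$
G(q\sigma)-G(\sigma)=\alpha\Phi(h)\ln q-K(q-1)\sigma+o(\sigma+\varepsilon). \tag{12}
$$

*(c) For $0\le\sigma\le e^{-h_0/\alpha}$, we have $G(\sigma)\le\langle\mathbf 1_Sw_+y_*\rangle+o(1)$. Here $w_+=\max(w,0)$, and $S$ is the time axis with the segment $[0,s_{h_0/2}]$ of every cycle removed.*

The first term in Eq. (12) is the effect of starting the bursts earlier. The second is the cost of fluctuations between bursts.

For the proof we fix a trajectory of the driver and write $E$ for the noise average. All estimates are uniform over cycles, so they can be averaged. Put $\rho=\max(\sigma,\sqrt\alpha)$ and $\delta=\rho^{9/10}$. A quantity is called *negligible* if it is $O(\alpha^n)$ for every $n$.

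**Step 1. Moments.** We use two tools. First, let $B\ge\sqrt\alpha$ be Lipschitz and put $x=\alpha^{-1}\int_r^sB$. Then $B_r/B_s$ and its inverse are at most $1+Cx$. Gronwall's inequality therefore gives, for any real $n$,

$$
\alpha\dot m\le-\gamma Bm+CB^{n+1}\quad\Longrightarrow\quad m_s\le m_re^{-\gamma x}+C_nB_s^n. \tag{13}
$$

By (A1), $|\lambda|$ is comparable to the distance from the nearest crossing. Between two crossings we thus have $\int_r^s|\lambda|\ge\gamma(s-r)(|\lambda_s|+s-r)$. Up to constants, a damping rate $|\lambda|$ acts there like $B=|\lambda|+\sqrt\alpha$.

Second, we use the comparison theorem for scalar diffusions [14], applied to $y^2$. Suppose that $g\le a(s)$ up to a stopping time, and let $z$ solve Eq. (3) with $g$ replaced by $a(s)$. Then $y$ and $z$ can be coupled so that an initial inequality $|y|\le|z|$ persists up to that time. The same holds with all inequalities reversed.

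Now take $B=\lambda_++\rho$. By (A2), $g\le B$ everywhere and $g\le-\gamma B$ for $y^2\ge CB$. Since $\sigma\le B$, Itô's formula gives the hypothesis of (13) for $m=Ey^{2n}$. Hence

$$
Ey^{2n}\le C_n(\lambda_++\rho)^n. \tag{14}
$$

**Step 2. The stable half cycle.** On $[T,T']$ we have $g\le-\gamma|\lambda|$. With $B=|\lambda|+\sqrt\alpha$, comparison gives

$$
(E|y_s|^n)^{1/n}\le C_n\big[\sigma B^{-1/2}+e^{-\gamma(s-T)^2/\alpha}\big]. \tag{15}
$$

Let $z$ solve Eq. (3) with $g=\lambda$, the same noise, and $z_T=0$. Variation of constants and $|y(g-\lambda)|\le C|y|^3$ yield

$$
E|y_s-z_s|\le C\sigma^3B^{-5/2}+C\alpha^{-1}e^{-\gamma(s-T)^2/\alpha}. \tag{16}
$$

On $[T+\delta,T'-\delta]$, the Gaussian variable $z_s$ has variance $\sigma^2[1+O(\alpha/\lambda^2)]/(2|\lambda|)$. Thus $E|y|=\sigma(\pi|\lambda|)^{-1/2}[1+O(\rho^2/\lambda^2)]$, up to negligible terms. Integrating,

$$
\int_{T+\delta}^{T'-\delta}wE|y|\,ds=\sigma\int_T^{T'}\frac{w\,ds}{\sqrt{\pi|\lambda|}}+O(\sigma\delta^{1/2})+\text{negligible}. \tag{17}
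$$

The average of the main term is $-K\sigma$.

**Step 3. Proof of (a).** In this range $\rho\le C\sigma^{5/6}$. By Eq. (14), the times within $\delta$ of a crossing contribute $O(\delta^{3/2})=O(\sigma^{9/8})$ to both $G$ and $G_0$. It remains to treat $I=[\delta,T-\delta]$. There we set

$$
Q=(y_*^2-y^2)\,g\ge0,\qquad V=y^2-y_*^2\ln(y^2+\sigma^2/\lambda).
$$

Let $\mathcal L=yg\,\partial_y+\frac12\sigma^2\partial_y^2$. Direct calculation, using $g\le\lambda$, gives

$$
\mathcal LV\le-2Q+\sigma^2+y_*^2\,\frac{\sigma^2(3y^2+\sigma^2/\lambda)}{(y^2+\sigma^2/\lambda)^2}.
$$

The last fraction is at most $\min(9\lambda/8,\,3\sigma^2/y^2)$. When $|y|/y_*$ is below a small constant, $Q\ge\frac34\lambda y_*^2$ and we use the first bound. Otherwise we use the second. In both cases $\mathcal LV\le-Q/2+C\sigma^2$.

By Eq. (14), $E|V|\le C\lambda\ln(1/\sigma)$ and $E|\partial_sV|\le C\ln(1/\sigma)$ on $I$. Multiply $\alpha\frac d{ds}EV=E\mathcal LV+\alpha E\partial_sV$ by $\lambda^{-3/2}$ and integrate by parts. This gives

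$$
\int_I\lambda^{-3/2}EQ\,ds\le C\,[\sigma^2+\alpha\ln(1/\sigma)]\,\delta^{-1/2}=O(\sigma^{9/8}). \tag{18}
$$

Next, $y^2g=-\kappa(|y|-y_*)+O(Q)$, where $\kappa=-y_*^2\partial_yg(\lambda,y_*)\asymp\lambda^{3/2}$. For $|y|\le y_c$ this is Taylor's formula, since $Q\asymp(y^2-y_*^2)^2$. For larger $|y|$ it follows from $Q\ge\gamma y^2|g|$. Itô's formula for $y^2$ then gives

$$
\kappa\,(E|y|-y_*)=\tfrac12\Big(\sigma^2-\alpha\frac d{ds}Ey^2\Big)+O(EQ).
$$

Multiply by $w/\kappa$, whose derivative is $O(\lambda^{-5/2})$, and integrate by parts. By Eqs. (14) and (18), $\int_Iw(E|y|-y_*)\,ds=O(\sigma^{9/8})$. Together with Eq. (17), this proves (a).

**Step 4. A burst grown from a given seed.** In Steps 4–6 we have $\frac12e^{-h_0/\alpha}\le\sigma\le2\alpha^{3/5}$, so $\delta=\alpha^{9/20}$ does not depend on $\sigma$. Let $Y$ be the noiseless solution with $Y(0)=\eta$, and put $J(\eta)=\int_0^{T+\delta}wY\,ds$. We claim that for $\eta=\alpha^{1/4}e^{-h/\alpha}$ and $\alpha\ell/20\le h\le2h_0$,

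$$
\eta J'(\eta)=\alpha\varphi(h)+o(\varepsilon). \tag{19}
$$

Let $Y_0=\eta e^{A/\alpha}$, so that $Y\le Y_0$ on $[0,T]$. We have $\alpha\frac d{ds}Y^{-2}=-2\lambda Y^{-2}+2(\lambda-g)/Y^2$, and the last term is $\asymp1$. Integration gives

$$
Y^{-2}\asymp Y_0^{-2}+(\lambda+\sqrt\alpha)^{-1}\qquad(0\le s\le T). \tag{20}
$$

The function $P=\partial\ln Y/\partial\ln\eta$ satisfies $\alpha\dot P=Y\partial_yg\,P$ and $P(0)=1$. It is decreasing, and $\eta J'=\int wYP\,ds$.

Let $\lambda_h\asymp h^{1/2}$ and $y_h\asymp h^{1/4}$ be the values of $\lambda$ and $y_*$ at $s_h$. Define $s_*$ by $Y_0(s_*)=y_h$. Then $A(s_*)=h+O(\alpha\ln(h/\alpha))$, so $s_*\simeq s_h$. Introduce the local time $x=\lambda_h(s-s_*)/\alpha$. Since $h_0$ is small, we can fix $s_0$ such that $\dot\lambda\ge\gamma$ on $[0,s_0]$ and $A(s_0)\ge4h_0$. The following bounds hold.

- For $s\le s_*$, we have $Y\le y_he^{-\gamma|x|}$ and $1-P\le Ce^{-\gamma|x|}$.
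- For $s_*\le s\le T$, Eq. (20) gives $Y^2\asymp\lambda+\sqrt\alpha$.
- On $[s_*,s_0]$ it follows that $P\le e^{-\gamma x}$ and $Y\le Cy_h(1+x)$. Beyond $s_0$, $P$ is negligible.

Also $|w|\le C(w_0+h^{1/2})(1+|x|)$. Consequently, on $[0,s_0]$,

$$
|w|\,YP\,ds\le C\varepsilon\,e^{-\gamma|x|}\,dx. \tag{21}
$$

On a fixed interval $|x|\le x_0$ we have $\lambda_s\simeq\lambda_h$ and $w=w(s_h)+o(h^{1/2})$. Put $\hat Y=Y/y_h$ and $\hat g(\hat Y)=g(\lambda_h,y_h\hat Y)/\lambda_h$. Up to $o(1)$, the equations become

$$
d\hat Y/dx=\hat Y\hat g(\hat Y),\qquad dP/dx=\hat Y\hat g'(\hat Y)P.
$$

This system conserves $P/\hat g(\hat Y)$, whose value at $-x_0$ is $1+O(e^{-\gamma x_0})$. Moreover $\hat Y(-x_0)=O(e^{-\gamma x_0})$. Since $\hat Y(0)\asymp1$ and the zero of $\hat g$ at $1$ is attracting, $\hat Y(x_0)=1+O(e^{-\gamma x_0})+o(1)$. Replacing $\hat YP$ by $d\hat Y/dx$, we obtain

$$
\int_{-x_0}^{x_0}\hat YP\,dx=1+O(e^{-\gamma x_0})+o(1).
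$$

Let $\alpha\to0$ and then $x_0\to\infty$, using Eq. (21) for the tails. This proves Eq. (19).

**Step 5. The seed supplied by the noise.** Put $\eta_0=\sigma\alpha^{-1/4}=\alpha^{1/4}e^{-h/\alpha}$. Apply Eqs. (15) and (16) to the preceding half cycle. For small $h_0$, their exponential terms are $o(\sigma)$ on $[-\delta,0]$. All moments of $y/\eta_0$ are therefore bounded there. At $s=0$, this ratio is asymptotically centered Gaussian with variance $\frac12\sqrt{\pi/v}$.

Let $\tau$ be the first time $s\ge0$ at which $|y|\ge y_1$, where $y_1=\alpha^{-1/100}\eta_0$. The probability that $\tau=0$ is negligible. Before $\tau$ we have $|g-\lambda|\le Cy_1^2$, and $y_1^2\delta/\alpha=O(\alpha^{0.13})$.

Compare $y$ with the linear process of rate $\lambda-Cy_1^2$ started at zero. For $\sqrt\alpha\le s\le\delta$, that process is Gaussian with standard deviation at least $\gamma\eta_0e^{A(s)/\alpha}$. Hence

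$$
\Pr(\tau>s)\le C\alpha^{-1/100}e^{-A(s)/\alpha}. \tag{22}
$$

In particular, $\tau>\delta$ has negligible probability. By Eq. (14), events of negligible probability can be discarded.

Let $Y$ be the noiseless solution with $Y(\tau)=y_1$, and define the seed by $\eta=Y(0)$. Then $\eta\simeq y_1e^{-A(\tau)/\alpha}$. To find its law, put $\tilde A(s)=\int_0^sg(\lambda_r,y_r)\,dr$ and write

$$
y_s=e^{\tilde A(s)/\alpha}N_s,\qquad N_s=y(0)+\frac{\sigma}{\sqrt\alpha}\int_0^se^{-\tilde A/\alpha}\,dW.
$$

Up to time $\min(\tau,\delta)$ we have $\tilde A-A=o(\alpha)$. Thus $\eta\simeq|N_\tau|$, and Doob's inequality gives $E\sup N^2\le C\eta_0^2$ on that interval. Since $y_1/\eta_0\to\infty$, it follows that $\tau/\sqrt\alpha\to\infty$ in probability. Therefore $N_\tau/\eta_0$ is asymptotically centered Gaussian with variance $\sqrt{\pi/v}$.

The variable $\ln(\eta/\eta_0)$ has uniformly exponential tails. The upper tail is controlled by the second moment of $N$, and the lower tail by Eq. (22). Hence $E\ln(\eta/\eta_0)=m_v+o(1)$, where $m_v$ is bounded and depends only on $v$.

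The bounds $\eta\le Cy_1$ and $\tau\le\delta$ keep $\eta$ in the range of Eq. (19). Shifting $\ln\eta$ by $r$ shifts $h$ by $-\alpha r$. For bounded $r$, this changes $\alpha\varphi$ by $o(\varepsilon)$. In general it multiplies $\varepsilon$ by at most $C(1+|r|)$. Integrating Eq. (19) and averaging, we obtain

$$
EJ(\eta)=J(\eta_0)+\alpha\varphi(h)m_v+o(\varepsilon). \tag{23}
$$

**Step 6. Noise during the burst, and proof of (b).** We now show that $|y|$ may be replaced by $Y$. The times in $[-\delta,\tau]$ contribute $O(y_1\delta)=o(\sigma)$ to either integral.

Condition on the past up to $\tau$. By symmetry we may assume $y_\tau=y_1$. The relative deviation $\chi=y/Y-1$ starts at zero and obeys

$$
\alpha\,d\chi=F(\chi)\,ds+\sigma\sqrt\alpha\,Y^{-1}dW,\qquad F=(1+\chi)\,[g(\lambda,Y+Y\chi)-g(\lambda,Y)].
$$

For $|\chi|$ below a small constant $\chi_0$, (A2) gives

$$
\chi F\le-\gamma Y^2\chi^2,\qquad F=Y\partial_yg\,\chi+O(Y^2\chi^2).
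$$

Outside this range, modify $F$ by keeping $F/\chi$ constant, so that both relations hold everywhere. By Eq. (20), the martingale driving $\chi$ has total variance

$$
\frac{\sigma^2}{\alpha}\int_\tau^TY^{-2}ds\le C\frac{\sigma^2}{\sqrt\alpha\,y_1^2}+C\frac{\sigma^2\ell}{\alpha}\le C\alpha^{1/50}.
$$

The drift is restoring, so $\sup|\chi|$ is at most twice the supremum of the modulus of this Gaussian martingale. Thus $|\chi|$ reaches $\chi_0$ with negligible probability. The modification is harmless, and $E|y|-Y=YE\chi$ up to negligible terms.

Itô's formula gives

$$
\alpha\frac d{ds}E\chi^2\le-\gamma Y^2E\chi^2+\sigma^2Y^{-2},\qquad
\alpha\frac d{ds}|E\chi|\le-\gamma Y^2|E\chi|+CY^2E\chi^2.
$$

For a large constant $C_1$, the function $\Theta=|E\chi|+C_1E\chi^2$ therefore satisfies $\alpha\dot\Theta\le-\gamma Y^2\Theta+C\sigma^2Y^{-2}$. In particular $\Theta\le C\alpha^{1/50}$ throughout. For $s\ge s_*$, Eq. (13) improves this to

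$$
\Theta\le C\alpha^{1/50}\exp\Big(-\frac\gamma\alpha\int_{s_*}^sY^2\Big)+\frac{C\sigma^2}{(\lambda+\sqrt\alpha)^2}.
$$

The exponential factor obeys the bounds used for $P$ in Eq. (21). After averaging over the seed, we find

$$
E\int_\tau^T|w|\,Y\Theta\,ds\le C\alpha^{1/50}\varepsilon+C\sigma^2\alpha^{-1/4}=o(\sigma+\varepsilon).
$$

At time $T$ these bounds give $E(y-Y)^2\le C\sigma^2\alpha^{-1/2}$, up to negligible terms. On $[T,T+\delta]$ the drift of $y-Y$ is restoring. Indeed, $yg$ decreases on $[-y_c,y_c]$, points inward with magnitude at least $\gamma y_c$ outside, and is $o(1)$ at $Y$. Hence $E(y-Y)^2\le C\sigma^2\delta/\alpha$ on this interval, which contributes $O(\sigma\delta^{3/2}\alpha^{-1/2})=o(\sigma)$.

Combining these estimates with Eq. (23),

$$
\int_{-\delta}^{T+\delta}wE|y|\,ds=J(\eta_0)+\alpha\varphi(h)m_v+o(\sigma+\varepsilon).
$$

Subtract this formula at $\sigma$ from the same formula at $q\sigma$. The terms containing $m_v$ cancel to within $o(\varepsilon)$. By Eq. (19), $J(q\eta_0)-J(\eta_0)=\alpha\varphi(h)\ln q+o(\varepsilon)$. Adding Eq. (17) and averaging over cycles proves (b).

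**Step 7. Proof of (c).** Fix $\theta>0$ and put $X=(y^2-y_*^2-\theta)_+$. Where $X>0$, we have $g\le-\gamma_\theta$. Since $y_*^2$ is Lipschitz in time, Itô's formula and Eq. (14) give

$$
\alpha\frac d{ds}EX^2\le-\gamma_\theta EX^2+C(\alpha+\sigma^2).
$$

As $\theta$ is arbitrary, $E|y|\le y_*+o(1)$. On $[0,s_{h_0/2}]$, Eq. (15) and $g\le\lambda$ give $Ey^2\le C\alpha^{-1}e^{2(A-h_0)/\alpha}=o(1)$. These two bounds prove (c). ∎

**Location of the maximum.** We return to $w=u/R$. On the bursts, $w$ is negative only where $0<\lambda<\Lambda$. Hence $\langle w_+y_*\rangle=G_0+O(|\Lambda|^{5/2})$. Removing the initial segments lowers this average by a fixed positive amount. Having chosen $h_0$, we can therefore choose $\Lambda_0$ so that (c) gives $G\le G_0-\gamma$ for all $\sigma\le e^{-h_0/\alpha}$.

By (a), $G(\alpha^{3/5})=G_0+o(1)$. For small $\sigma_0$, (a) also gives $G(\sigma_0)\le G_0-K\sigma_0/2$, and $G(\sigma/2)>G(\sigma)$ for $\alpha^{3/5}\le\sigma\le\sigma_0$. This proves the first statement of the theorem, and shows that every maximizer lies in the range of (b).

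At a maximizer, the left side of Eq. (12) is nonpositive for both $q=e^{\theta}$ and $q=e^{-\theta}$. Dividing by $\theta$ gives $|K\sigma-\alpha\Phi|\le C\theta\sigma+o(\sigma+\varepsilon)$ for every fixed small $\theta$. We arrive at the balance condition

$$
K\sigma_{\rm opt}=\alpha\Phi(h)+o(\sigma_{\rm opt}+\varepsilon),\qquad h=\alpha\ln(\sqrt\alpha/\sigma_{\rm opt}). \tag{24}
$$

Here $\varepsilon\asymp\alpha(h^{1/4}+|\Lambda|h^{-1/4})$. Since $w=(\lambda-\Lambda)/R$ and $\lambda_h=\sqrt{2vh}\,[1+O(h^{1/2})]$,

$$
\Phi(h)=M_+h^{1/4}[1+O(h^{1/2})]-\Lambda M_-h^{-1/4}[1+O(h^{1/2})]. \tag{25}
$$

### B. Below the blowout bifurcation: $c<1$

For $\Lambda<0$ both terms in Eq. (25) are positive, so an earlier burst is always a gain. We have $\alpha\Phi\asymp\varepsilon$, and Eq. (24) becomes $K\sigma_{\rm opt}\simeq\alpha\Phi(h)$.

The right side lies between two powers of $\alpha$. Therefore $h\asymp\alpha\ell$, and the second term of Eq. (25) dominates. It follows that $\sigma_{\rm opt}=\alpha^{3/4+o(1)}$, and hence $h\simeq\alpha\ell/4$. Substituting this into $K\sigma_{\rm opt}\simeq\alpha|\Lambda|M_-h^{-1/4}$ gives Eq. (6).

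The optimum is thus a compromise between late bursts and noisy laminar phases. It is reached while the noise is still far too weak to distort the bursts themselves.

### C. At and above the blowout bifurcation: $c\ge1$

At $\Lambda=0$ the weight vanishes at the crossing, and only the first term of Eq. (25) remains. The same argument gives $\sigma_{\rm opt}=\alpha^{5/4+o(1)}$ and $h\simeq3\alpha\ell/4$. Then $K\sigma_{\rm opt}\simeq\alpha M_+h^{1/4}$ is Eq. (7).

For fixed $\Lambda>0$, we have $\alpha\Phi\le-\gamma\varepsilon$ as $h\to0$, which is incompatible with Eq. (24). Hence $h$ stays bounded away from zero. The noise is then exponentially small, and Eq. (24) reduces to $\Phi(h)=o(1)$.

For small $s$, the quantity $y_*/R$ increases and $y_*/(\lambda R)$ decreases, because their logarithmic derivatives are $\pm1/(2s)+O(1)$. So $\Phi$ is strictly increasing on $(0,h_0]$. By Eq. (25) it has exactly one zero $h_*$, and Eq. (8) follows.

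The mechanism here is different: the optimal noise times the bursts, and the laminar fluctuations play no role. If all cycles are alike, the condition $\Phi=0$ says that the burst is released just as $u$ crosses its mean.

To obtain the crossover, put $\Lambda=\mu\sqrt{\alpha\ell}$ and $\sigma_{\rm opt}=\alpha^{\zeta}$, so that $h=(\zeta-\frac12)\alpha\ell$ with $\zeta\ge3/5$. The exponent $\zeta$ stays bounded, since otherwise $\alpha\Phi\asymp\varepsilon$ would exceed $\sigma_{\rm opt}$ by an unbounded factor. Equation (24) becomes

$$
[K+o(1)]\,\alpha^{\zeta-5/4}\ell^{-1/4}=M_+(\zeta-\tfrac12)^{1/4}-\mu M_-(\zeta-\tfrac12)^{-1/4}+o(1).
$$

The right side is bounded, so every limit point of $\zeta$ is at least $5/4$. The left side is positive, so every limit point is also at least $\frac12+(\mu_+M_-/M_+)^2$. If a limit point exceeds $5/4$, both sides tend to zero and the second bound is an equality. This proves Eq. (9) and completes the proof of the theorem. ∎

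### D. The spectral peak

The peak height used in Ref. [5] obeys the same laws when the driver has a sharp spectral line. Let $u=R_s\cos\phi_s$ satisfy (A1), with $\phi_s=\omega s+\phi_0$. The amplitude $R_s$ may be chaotic, and $\phi_0$ is uniform and independent of it. Suppose that $y_*$ increases with $\lambda$, as it does in model (2). The weight of the line in the output is

$$
p_m=\big|\langle|y|e^{-i\phi}\rangle\big|^2=G^2+\tilde G^2,\qquad \tilde G=\langle|y|\sin\phi\rangle.
$$

**Corollary.** *The theorem holds with $p_m$ in place of $G$, except that Eq. (8) is replaced by*

$$
\alpha\ln(1/\sigma_{\rm opt})=(\Lambda M_-/M_+)^2[1+O(\Lambda^{1/2})]+o(1).
$$

*Proof.* Apply the proposition also to the weight $\sin\phi$. By symmetry, its constants $G_0$ and $K$ vanish. In range (a) we get $p_m=(G_0-K\sigma)^2+O(\sigma^{9/8})$, so that range contains no maximizer.

In range (c),

$$
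\sqrt{p_m}\le\max_\theta\big\langle\mathbf 1_S\,y_*\,[\cos(\phi-\theta)]_+\big\rangle+o(1).
$$

At $\Lambda=0$ and fixed $R$, the function $y_*$ is symmetric and decreasing in $|\phi|$, with support $|\phi|\le\pi/2$. Its overlap with $[\cos(\phi-\theta)]_+$ is therefore uniquely largest at $\theta=0$, where the average is $G_0$. At $\theta=0$, the factor $\mathbf 1_S$ makes the average strictly smaller. By continuity, $\sqrt{p_m}\le G_0-\gamma$ for small $|\Lambda|$, and this range is excluded too.

In range (b), sum Eq. (12) over successive halvings of $\sigma$, starting from $\alpha^{3/5}$. Both $G-G_0$ and $\tilde G$ are then seen to be $O(h^{3/4}+\alpha^{3/5})$. In particular $G\asymp1$. The increment of $\tilde G$ between $\sigma$ and $q\sigma$ is $O(\alpha h^{-1/4}|\ln q|)+o(\sigma+\alpha h^{-1/4})$. So the increment of $\tilde G^2$ is $O(\alpha h^{1/2}|\ln q|)+o(\sigma+\varepsilon)$.

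Equation (24) therefore holds with an extra term $O(\alpha h^{1/2})$. This is smaller than $\alpha M_+h^{1/4}$ by a factor $O(h^{1/4})$. It leaves Eqs. (6), (7) and (9) unchanged, and gives the stated form of Eq. (8). ∎

As an example, take model (2) at $c=1$ with $u=R\cos s$ and constant $R\le4$. The averages in Eq. (5) are then elementary, and the spectral peak is highest at

$$
\sigma_{\rm opt}\simeq\sqrt6\,\frac{\Gamma(5/4)}{\Gamma(3/4)}\Big(\frac{3}{2R}\ln\frac1\alpha\Big)^{1/4}\alpha^{5/4}.
$$

## III. Conclusion

We have proved that a slow, phase-coherent oscillation in an invariant subspace produces coherence resonance on both sides of a blowout bifurcation, and we have determined the optimal noise. A single balance condition, Eq. (24), governs all cases. Below the bifurcation the optimum is a power of the time-scale ratio. Above it the optimum is exponentially small, and the change takes place in a window $\Lambda\sim\sqrt{\alpha\ln(1/\alpha)}$. The prefactors depend on the nonlinearity only through its cubic coefficient, and not on the saturation amplitude that fixes the optimum in the earlier estimate.

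The results are asymptotic in $\alpha$ and concern weak noise, $\sigma\le\sigma_0$. We do not claim quantitative accuracy at the value $\alpha=0.1$ used in Ref. [5]. For the Rössler flow, (A1) is an assumption based on the observed shape of the phase-coherent attractor. Funnel attractors with grazing crossings, and the amplitude-based coherence factor of Ref. [5], are not covered.
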